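\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\bX}{\mathbf X}
\newcommand{\bR}{\mathbf R}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\tr}{tr}

\title[Resonances of open systems via Fourier series]{Pollicott--Ruelle resonances of open systems\\ via Fourier series}
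\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Dyatlov and Guillarmou that the
resolvent of an open hyperbolic flow continues meromorphically to the complex plane.
Written in local Fourier series, a time average of the transfer operator is a strictly
triangular matrix plus a rapidly decreasing one. The proof needs only this fact, which
comes from integration by parts, and the analytic Fredholm theorem. The same matrix yields
the description of resonant states and the continuation of the Ruelle zeta function.
\end{abstract}

\maketitle

\addtocounter{section}{1}

The Laplace transforms of the correlations of a smooth hyperbolic flow are meromorphic,
and their poles are called \emph{Pollicott--Ruelle resonances}. For \emph{open} systems,
in which trajectories may escape, this is the main theorem of Dyatlov--Guillarmou~\cite{DG}.
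This paper proves that theorem in its original generality without pseudodifferential
operators, escape functions, or propagation estimates.

We work under the hypotheses of~\cite{DG}:
\begin{enumerate}
\item[\textbf{(A1)}] $X$ is a smooth vector field without zeros, with flow $\varphi^t$,
on a compact $n$-manifold $\overline\cU$ with interior $\cU$ and possibly empty boundary.
\item[\textbf{(A2)}] $\rho\in C^\infty(\overline\cU)$ is positive on $\cU$ and vanishes
to exactly first order on $\partial\cU$.
\item[\textbf{(A3)}] $X^2\rho<0$ at the points of $\partial\cU$ where $X\rho=0$.
\end{enumerate}
Let $\Gamma_+$, respectively $\Gamma_-$, be the set of points whose trajectory stays in
$\overline\cU$ for all negative, respectively positive, times. The \emph{trapped set} is
$K=\Gamma_+\cap\Gamma_-$.
\begin{enumerate}
\item[\textbf{(A4)}] Over $K$ the tangent bundle has a continuous invariant splitting
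$\mathbb RX\oplus E_s\oplus E_u$, and there are $C,\kappa>0$ such that
$d\varphi^t|_{E_s}$ and $d\varphi^{-t}|_{E_u}$ have norm at most $Ce^{-\kappa t}$ for $t\geq0$.
\item[\textbf{(A5)}] $\bX$ is a first order differential operator on a smooth complex vector
bundle $\cE\to\overline\cU$, and $\bX(fu)=(Xf)u+f\bX u$ for all functions $f$ and sections $u$.
\end{enumerate}

\smallsection{Continuation of the resolvent}
Call a set \emph{convex} if it contains every trajectory segment whose endpoints it contains.
The data above extend to a closed manifold $\cM$ in which $\cU$ is convex
(Lemma~\ref{l:extend}). Solving a linear ODE along trajectories gives
\begin{equation}\label{e:transfer}
(e^{-t\bX}f)(\varphi^t(x))=\alpha_{x,t}f(x),
\end{equation}
with isomorphisms $\alpha_{x,t}:\cE(x)\to\cE(\varphi^t(x))$ that are smooth in $(x,t)$.
For some $C_0\geq0$ we have $\|e^{-t\bX}\|_{L^2\to L^2}\leq e^{C_0t}$ when $t\geq 0$.
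The \emph{restricted resolvent} is
\begin{equation}\label{e:res}
\bR(\lambda)f=\Big(\int_0^\infty e^{-t(\bX+\lambda)}f\,dt\Big)\Big|_{\cU},\qquad
f\in C_0^\infty(\cU;\cE),\quad \Re\lambda>C_0 .
\end{equation}
It involves only trajectory segments inside $\cU$, so it is the same for all extensions
in which $\cU$ is convex.

\begin{theo}[{\cite[Theorem~1]{DG}}]\label{t:mer}
Assume {\rm(A1)--(A5)}. Then $\bR(\lambda):C_0^\infty(\cU;\cE)\to\mathcal D'(\cU;\cE)$
extends to a meromorphic family on $\mathbb C$ whose poles have finite rank.
\end{theo}

The other theorems of~\cite{DG} follow from the same construction, and we prove them as well.

\smallsection{Resonant states}
Let $\cE_0\subset T^*\cM$ be the set of covectors that annihilate $X$. It is invariant under
the lifted flow $\Phi^t\xi=\xi\circ d\varphi^t(x)^{-1}$, $\xi\in T_x^*\cM$. Put
\[
E_\pm^*=\Big\{\xi\in\cE_0(x)\ \Big|\ x\in\Gamma_\pm,\ \sup_{t\geq0}|\Phi^{\mp t}\xi|<\infty\Big\}.
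\]
These sets are the bundles of~\cite[Lemma~2.10]{DG}, but we use only the definition just given.
With $\WF$ denoting the wavefront set, let
\[
\Res^{(j)}(\lambda)=\{u\in\mathcal D'(\cU;\cE)\mid (\bX+\lambda)^ju=0,\
\supp u\subset\Gamma_+,\ \WF(u)\subset E_+^*\}.
\]

\begin{theo}[{\cite[Theorem~2]{DG}}]\label{t:states}
Let $\Pi$ be the residue of $\bR(\lambda)$ at $\lambda_0\in\mathbb C$. For some $J\geq1$,
the principal part of $\bR(\lambda)$ at $\lambda_0$ is
\begin{equation}\label{e:laurent}
\sum_{j=1}^J\frac{(-1)^{j-1}(\bX+\lambda_0)^{j-1}\Pi}{(\lambda-\lambda_0)^j}.
\end{equation}
The Schwartz kernel of $\Pi$ has support in $\Gamma_+\times\Gamma_-$ and wavefront set in
$E_+^*\times E_-^*$. Moreover $\Pi^2=\Pi$, $\bX\Pi=\Pi\bX$, and $\Ran\Pi=\Res^{(J)}(\lambda_0)$.
\end{theo}

\smallsection{The zeta function}
For $V\in C^\infty(\cU;\mathbb C)$ and a closed trajectory $\gamma$ in $K$, write $T_\gamma$ for
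the period and $V_\gamma$ for the mean of $V$ along $\gamma$.

\begin{theo}[{\cite[Theorem~3]{DG}}]\label{t:zeta}
Suppose that $E_s$ is an orientable bundle of constant rank. Then
$\zeta_V(\lambda)=\prod_{\gamma\ \mathrm{primitive}}(1-e^{-T_\gamma(\lambda+V_\gamma)})$
converges for $\Re\lambda\gg1$ and extends meromorphically to $\mathbb C$.
\end{theo}

\smallsection{Earlier work and the method of proof}
For Anosov flows, the resolvent was continued by Butterley--Liverani~\cite{BL} and
Faure--Sj\"ostrand~\cite{FS}, and the zeta function by
Giulietti--Liverani--Pollicott~\cite{GLP} and Dyatlov--Zworski~\cite{DZ}.
The proof of Theorem~\ref{t:mer} in~\cite{DG} extends the dual stable and unstable bundles to
$\Gamma_\pm$, constructs and quantizes an escape function, and adds complex absorbing operators.
It then proves a propagation estimate at saddle sets and combines it with standard estimates in
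nine regions of phase space.

A shorter route uses a parametrix made from a time average of $e^{-t\bX}$, as
Guedes Bonthonneau--Guillarmou--Hilgert--Weich~\cite{BGHW} did for Anosov actions.
Ceki\'c--Guillarmou--Lefeuvre~\cite[\S5]{CGL} reproved the scalar case of Theorem~\ref{t:mer} by
a parametrix construction. That proof still needs an escape function for the open system, the
pseudodifferential spaces built from it, and an absorbing potential. See also~\cite{BLW} for
open systems of higher rank.

We combine the time average with an idea that Baladi--Tsujii~\cite{BT1,BT2} developed for hyperbolic
maps. They index dyadic frequency blocks by an integer whose sign records a cone, and split the
transfer operator into a triangular part and a remainder that alone contributes to traces.
Weights on Fourier modes of a torus appear in Faure--Roy~\cite{FR}. Frequency decompositions with
cones were adapted to Anosov flows by Adam--Baladi~\cite{AB} and by J\'ez\'equel~\cite{Je1}, who also
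studies time averages. In~\cite{JZ,Je2} such methods are applied to the return maps of a Markov
partition, which gives dynamical determinants but not the resolvent.

Our observation is that for the averaged operator one Fourier expansion is enough, and that almost
no geometry has to be prepared for it. A covector in $\cE_0$ must grow in the future or in the past
(Lemma~\ref{l:growth}). We give a local Fourier mode of frequency $k$ the \emph{level}
$\pm\lfloor\log_2|k|\rfloor$ accordingly. The averaged operator then raises the level, up to a rapidly
decreasing matrix (Lemma~\ref{l:key}).

The model $X=x_1\partial_{x_1}-x_2\partial_{x_2}+\partial_{x_3}$ shows why. Averaging in time suppresses
large~$k_3$, and $(k_1,k_2)$ evolves to $(e^{-t}k_1,e^tk_2)$. So $|k|$ first falls and then grows, and the
level rises throughout if it is negative during the first phase.

No invariant cone field is needed, and the flow direction needs no cone of its own. Boundedness of the
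triangular part comes from Parseval's identity. The boundary is handled by one cutoff, which convexity
makes invisible on $\cU$. We do not recover the wavefront set of the regular part of $\bR(\lambda)$ or the
explicit Sobolev thresholds of~\cite{DG}; our proofs do not need them.

\smallsection{Plan of the paper}
Section~\ref{s:dyn} contains the dynamics and Section~\ref{s:fourier} the matrix estimate.
The proof of Theorem~\ref{t:mer} is completed in~\S\ref{s:proof1}. Theorem~\ref{t:states} is proved
in~\S\ref{s:proof2}, and Theorem~\ref{t:zeta} in Section~\ref{s:zeta}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dynamical preliminaries}\label{s:dyn}

\subsection{Convexity}
We extend the flow by stopping it just outside $\overline\cU$, as in~\cite[\S2.1]{DG}.

\begin{lemm}\label{l:extend}
There are a closed manifold $\cM\supset\overline\cU$, smooth extensions of $\rho,X,\cE,\bX$ with
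$\overline\cU=\{\rho\geq0\}$ and {\rm(A5)} valid on $\cM$, and $\varepsilon>0$ with the following
properties. The sets $\{\rho\geq\delta\}$ and $\{\rho>\delta\}$ are convex for $|\delta|\leq\varepsilon$,
and $\cV:=\{\rho\geq-\varepsilon\}$ satisfies
\begin{equation}\label{e:maximal}
\bigcap_{t\in\mathbb R}\varphi^t(\cV)=K\subset\{\rho>\varepsilon\}.
\end{equation}
\end{lemm}

\begin{proof}
Let $\cM$ be the double of $\overline\cU$. Extend $\rho$ to be negative outside $\overline\cU$, and
let $X_1$ be any extension of $X$. By (A3) and compactness, for small $\varepsilon$ we have
$X_1^2\rho<0$ on $\{|\rho|\leq2\varepsilon,\ X_1\rho=0\}$. Put $X=\beta(\rho)X_1$, where $\beta$ is smooth,
zero on $(-\infty,-2\varepsilon]$, positive elsewhere, and equal to $1$ on $[-\varepsilon,\infty)$.
Extend $\cE$ to $\cM$ and choose a connection $\nabla$ on it. On $\overline\cU$ the difference
$\bX-\nabla_X$ is an endomorphism of $\cE$, and extending it extends $\bX$.

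A trajectory that meets $\cV$ stays in $\{\rho>-2\varepsilon\}$, since all other points are fixed.
On $\{-2\varepsilon<\rho\leq\varepsilon\}$, the equation $X\rho=0$ implies
$X^2\rho=\beta(\rho)^2X_1^2\rho<0$. So along such a trajectory $\rho$ has no local minimum with
value at most $\varepsilon$. This gives the convexity. It also shows that the minimum of $\rho$ on the
compact invariant set $\bigcap_t\varphi^t(\cV)$ exceeds $\varepsilon$, which gives~\eqref{e:maximal}.
\end{proof}

\subsection{Growth of covectors}
Fix a Riemannian metric on $\cM$. Hyperbolicity enters the proof of Theorem~\ref{t:mer} only
through the next lemma. It is a uniform version of Ma\~n\'e's quasi-Anosov property~\cite{Ma};
a similar iteration is used for recurrence estimates in~\cite[\S2.3]{DG}.

\begin{lemm}\label{l:growth}
There is $T>0$ such that, whenever $t,t'\geq T$ and $\varphi^t(x),\varphi^{-t'}(x)\in\cV$,
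\[
\max\big(|\Phi^t\xi|,|\Phi^{-t'}\xi|\big)>8|\xi|\qquad\text{for all }\xi\in\cE_0(x)\setminus0 .
\]
\end{lemm}

\begin{proof}
First let $x\in K$ and $\xi\in\cE_0(x)$. If $v\in T_x\cM$ has stable and unstable components $v_s,v_u$, then
\[
\xi(v)=(\Phi^\tau\xi)(d\varphi^\tau v_s)+(\Phi^{-\tau}\xi)(d\varphi^{-\tau}v_u).
\]
By (A4), $|\xi|\leq Ce^{-\kappa\tau}(|\Phi^\tau\xi|+|\Phi^{-\tau}\xi|)$ for $\tau\geq0$.
So we can fix $\tau>0$ with
\begin{equation}\label{e:step}
\max\big(|\Phi^\tau\xi|,|\Phi^{-\tau}\xi|\big)>2|\xi|,\qquad \xi\in\cE_0(x)\setminus0,
\end{equation}
for all $x\in K$. By compactness, \eqref{e:step} holds for $x$ in an open set $W\supset K$.
By~\eqref{e:maximal} and compactness, $\bigcap_{|t|\leq t_0}\varphi^t(\cV)\subset W$ for some $t_0$.

Now take $x,\xi,t,t'$ as in the statement, with $T\geq t_0$, and put $r_j=|\Phi^{j\tau}\xi|$.
Since $\cV$ is convex, \eqref{e:step} gives
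\[
\max(r_{j-1},r_{j+1})>2r_j\qquad\text{for }-t'+t_0\leq j\tau\leq t-t_0 .
\]
Suppose that $r_1>2r_0$. Then by induction $r_{j+1}>2r_j$ for $0\leq j\tau\leq t-t_0$. Hence
$|\Phi^t\xi|\geq c\,2^{t/\tau}|\xi|$, where $c>0$ depends only on the flow, $\tau$, and $t_0$.
Otherwise $r_{-1}>2r_0$, and likewise $|\Phi^{-t'}\xi|\geq c\,2^{t'/\tau}|\xi|$.
Choose $T$ with $c\,2^{T/\tau}>8$.
\end{proof}

Fix this $T$. Let $\cC_\pm$ be the set of $\xi\in\cE_0(x)\setminus0$, $x\in\cV$, such that
\begin{equation}\label{e:cones}
\varphi^{\mp t}(x)\in\cV\quad\text{and}\quad|\Phi^{\mp t}\xi|\leq8|\xi|\qquad
\text{for some }t\in[T,4T].
\end{equation}
These sets are conic and closed in $T^*\cM\setminus0$, and Lemma~\ref{l:growth} shows that
\begin{equation}\label{e:disjoint}
\cC_+\cap\cC_-=\emptyset .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fourier preliminaries}\label{s:fourier}

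\subsection{Local Fourier series}\label{s:charts}
Given $x_0\in\overline\cU$, take coordinates $y$ centered at $x_0$ with $dy_1,\dots,dy_n$ orthonormal
at $x_0$. By~\eqref{e:disjoint}, we can cover $\mathbb R^n\setminus0$ by two relatively closed cones
$D_+,D_-$ such that the following hold at $x_0$:
\begin{equation}\label{e:chart}
\tfrac12|k|\leq|k\cdot dy|\leq2|k|\quad\text{for }k\in\mathbb R^n,\qquad
k\cdot dy\notin\cC_\mp\quad\text{for }k\in D_\pm .
\end{equation}
Since the sets $\cC_\pm$ are closed, \eqref{e:chart} holds throughout a small neighborhood
$O\subset\cV$ of $x_0$. Shrink $O$ so that $y(O)\subset(-1,1)^n$, and trivialize $\cE$ over $O$.

Cover $\overline\cU$ by finitely many such charts $(O_\nu,y_\nu,D^\nu_\pm)$. Choose real
$\chi_\nu\in C_0^\infty(O_\nu)$ such that $\chi:=\sum_\nu\chi_\nu^2$ equals $1$ on $\overline\cU$.
We work with sequences $c(a)\in\mathbb C^{\rank\cE}$ indexed by $a=(\nu,k)$, $k\in\mathbb Z^n$. Define
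\[
\cF f(\nu,k)=(2\pi)^{-n}\int e^{-ik\cdot y_\nu}\chi_\nu f\,dy_\nu,\qquad
\cG c=\sum_{\nu,k}\chi_\nu e^{ik\cdot y_\nu}c(\nu,k).
\]
Fourier inversion on $(\mathbb R/2\pi\mathbb Z)^n$ gives $\cG\cF=\chi$.

Define the \emph{level} of an index by $\ell(\nu,0)=0$ and
\[
\ell(\nu,k)=\begin{cases}
\phantom{-}\lfloor\log_2|k|\rfloor,&k\in D_+^\nu,\\
-\lfloor\log_2|k|\rfloor,&k\in D_-^\nu\setminus D_+^\nu .
\end{cases}
\]
For $s\geq0$, let $\cH^s$ be the Hilbert space of sequences with
\[
\|c\|_{\cH^s}^2=\sum_a2^{-2s\ell(a)}|c(a)|^2<\infty .
\]
The weight $2^{-s\ell(\nu,k)}$ lies between $(1+|k|)^{-s}$ and $(1+|k|)^s$. So Parseval's identity
gives bounded maps, with $H^{\pm s}$ the usual Sobolev spaces,
\begin{equation}\label{e:FG}
\cF:H^s(\cM;\cE)\to\cH^s,\qquad\cG:\cH^s\to H^{-s}(\cM;\cE).
\end{equation}

\subsection{The matrix of an averaged transfer operator}
For $g\in C_0^\infty((T,4T))$, put
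\[
M_g=\cF\Big(\int g(t)e^{-t\bX}\,dt\Big)\cG .
\]
By~\eqref{e:FG} with $s=0$, we have $\|M_g\|_{\cH^0\to\cH^0}\leq C_1\|g\|_{L^1}$ for a constant $C_1$.
Write $M_gc(b)=\sum_aM_g(b,a)c(a)$. The entries that do not raise the level are negligible:

\begin{lemm}\label{l:key}
Let $a=(\nu,k)$ and $b=(\nu',k')$ satisfy $\ell(b)\leq\ell(a)$. Then for every $m$,
\[
|M_g(b,a)|\leq C(m)\|g\|_{C^m}(1+|k|+|k'|)^{-m}.
\]
\end{lemm}

\begin{proof}
Only finitely many indices have level zero, so we may assume that $\ell(a),\ell(b)$ are not both zero.
If $\ell(a)+\ell(b)\geq0$, then $\ell(a)>0$ and $|\ell(b)|\leq\ell(a)$. Otherwise $\ell(b)<0$ and
$|\ell(a)|\leq|\ell(b)|$. Therefore
\begin{equation}\label{e:cases}
\big(k\in D_+^\nu\ \text{ and }\ |k'|\leq2|k|\big)\qquad\text{or}\qquad
\big(k'\in D_-^{\nu'}\ \text{ and }\ |k|\leq2|k'|\big).
\end{equation}
By~\eqref{e:transfer} and a change of variables,
\begin{equation}\label{e:entry}
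M_g(b,a)=(2\pi)^{-n}\iint e^{i\Theta(t,x)}g(t)B_{\nu'\nu}(t,x)\,dy_\nu(x)\,dt,
\end{equation}
where, in the chosen charts and trivializations,
\[
\Theta=k\cdot y_\nu(x)-k'\cdot y_{\nu'}(\varphi^t(x)),\qquad
B_{\nu'\nu}=\chi_\nu(x)\chi_{\nu'}(\varphi^t(x))\,|\det d\varphi^t(x)|\,\alpha_{x,t}.
\]

We claim that for real $k,k'$ satisfying~\eqref{e:cases}, $\Theta$ has no critical point on the compact
set $\supp B_{\nu'\nu}\cap\{T\leq t\leq4T\}$. Let $\xi=k\cdot dy_\nu$ at $x$ and $\xi'=k'\cdot dy_{\nu'}$
at $\varphi^t(x)$; both base points lie in $\cV$. Then
\[
d_x\Theta=\xi-\Phi^{-t}\xi',\qquad\partial_t\Theta=-\xi'(X).
\]
So at a critical point $\xi'=\Phi^t\xi$ and $\xi,\xi'\in\cE_0$. In the first case of~\eqref{e:cases},
\[
|\Phi^t\xi|=|\xi'|\leq2|k'|\leq4|k|\leq8|\xi| .
\]
Thus $\xi\in\cC_-$, which contradicts~\eqref{e:chart} because $k\in D_+^\nu$. In the second case we get
$|\Phi^{-t}\xi'|\leq8|\xi'|$ in the same way. Thus $\xi'\in\cC_+$, which contradicts $k'\in D_-^{\nu'}$.

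The phase is linear in $(k,k')$, and~\eqref{e:cases} defines a closed cone in $\mathbb R^{2n}\setminus0$.
By compactness, $|\nabla_{t,x}\Theta|\geq c(|k|+|k'|)$ on the support of the integrand.
The vector field $-i|\nabla\Theta|^{-2}\nabla\Theta\cdot\nabla$ fixes $e^{i\Theta}$, and its coefficients
and all their derivatives are $O((|k|+|k'|)^{-1})$. Integrating by parts $m$ times gives the bound.
\end{proof}

Write $M_g=N_g+S_g$, where $N_g$ keeps the entries with $\ell(b)>\ell(a)$ and $S_g$ keeps the others.

\begin{lemm}\label{l:bounds}
For each $s>0$, $N_g$ is bounded and $S_g$ is of trace class on $\cH^s$. For any integer $m>2s+2n$,
\[
\|N_g\|_{\cH^s\to\cH^s}\leq\frac{C_1\|g\|_{L^1}}{2^s-1},\qquad
\|S_g\|_{\tr}\leq C(m)\|g\|_{C^m}.
\]
\end{lemm}

\begin{proof}
Let $\pi_j$ be the projection onto the indices of level $j$. These projections are mutually orthogonal
in every $\cH^s$. Hence $\sum_j\pi_{j+p}M_g\pi_j$ has norm at most $2^{-sp}\|M_g\|_{\cH^0\to\cH^0}$
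on~$\cH^s$. Summing over $p\geq1$ gives the first bound.

The trace norm of $S_g$ is at most a constant times
$\sum_{\ell(b)\leq\ell(a)}2^{s(\ell(a)-\ell(b))}|M_g(b,a)|$. The weight here is at most
$(1+|k|+|k'|)^{2s}$, so Lemma~\ref{l:key} gives the second bound.
\end{proof}

The actions of $M_g$ on $\cH^0$ and on $\cH^s$ agree on $\cH^0\cap\cH^s$, because the finite truncations
of a sequence in the intersection converge in both norms.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The resolvent and its poles}

\subsection{Proof of Theorem~\ref{t:mer}}\label{s:proof1}
We use the analytic Fredholm theorem~\cite[Theorem~D.4]{Zw}: if $P(\lambda)$ is a holomorphic family of
compact operators on a Hilbert space, $\lambda$ ranges over a connected open set, and $1-P(\lambda)$ is
invertible at one point, then $(1-P(\lambda))^{-1}$ is meromorphic with poles of finite rank.

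Take $\psi\in C_0^\infty((T,2T))$ with $\psi\geq0$ and $\int\psi=1$. Let $H$ be the indicator function of
$[0,\infty)$ and put $q=H-H*\psi$. Then $q\geq0$ is supported in $[0,2T]$, and a telescoping sum gives
\begin{equation}\label{e:renewal}
\sum_{m\geq0}q*\psi^{*m}=H .
\end{equation}
The commuting operators
\[
A(\lambda)=\int\psi(t)e^{-t(\bX+\lambda)}\,dt,\qquad Q(\lambda)=\int q(t)e^{-t(\bX+\lambda)}\,dt
\]
are entire in $\lambda$ on every Sobolev space on $\cM$. Let $M(\lambda),N(\lambda),S(\lambda)$ be
$M_g,N_g,S_g$ for $g=e^{-\lambda t}\psi$. By Lemma~\ref{l:bounds}, they are entire on every $\cH^s$.
We often omit $\lambda$.

Let $f\in C_0^\infty(\cU;\cE)$ and $\Re\lambda>C_0$. Then, on $\cU$,
\begin{equation}\label{e:series}
\bR(\lambda)f=\sum_{m\geq0}A^mQf=\sum_{m\geq0}\chi(A\chi)^mQf=\sum_{m\geq0}\cG M^m\cF Qf .
\end{equation}
The first equality follows from~\eqref{e:renewal} and dominated convergence in $L^2$. The second holds because
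a trajectory segment from $\supp f$ to a point of $\cU$ stays in $\cU$, where $\chi=1$.
The third follows from $M=\cF A\cG$ and $\cG\cF=\chi$.

Given $L>0$, choose $s$ with $2^s-1\geq2C_1e^{2TL}$. By Lemma~\ref{l:bounds}, $\|N(\lambda)\|\leq\frac12$
on $\cH^s$ for $\Re\lambda>-L$. In this half-plane,
\[
1-M=(1-N)\big(1-(1-N)^{-1}S\big),
\]
and $(1-N)^{-1}S$ is holomorphic and compact. As $\lambda\to+\infty$ along the real axis,
$e^{-\lambda t}\psi\to0$ in every $C^m$. So the open set
\begin{equation}\label{e:omega}
\Omega=\{\lambda\mid\Re\lambda>C_0,\ \|N(\lambda)\|+\|S(\lambda)\|<\tfrac12\}
\end{equation}
contains all large real numbers, and on it $(1-M)^{-1}=\sum_mM^m$. By the analytic Fredholm theorem,
$(1-M(\lambda))^{-1}:\cH^s\to\cH^s$ is meromorphic for $\Re\lambda>-L$, with poles of finite rank.

For $\lambda\in\Omega$, \eqref{e:series} reads
\begin{equation}\label{e:formula}
\bR(\lambda)f=\cG\,(1-M(\lambda))^{-1}\cF\,Q(\lambda)f\big|_{\cU}.
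\end{equation}
By~\eqref{e:FG}, the right-hand side is a meromorphic family
$C_0^\infty(\cU;\cE)\to\mathcal D'(\cU;\cE)$ for $\Re\lambda>-L$, with poles of finite rank. It agrees with
$\bR(\lambda)$ on $\Omega$, hence for all $\Re\lambda>C_0$. Since $L$ is arbitrary, Theorem~\ref{t:mer} is proved.
\qed

\subsection{Proof of Theorem~\ref{t:states}}\label{s:proof2}
We first relate $E_\pm^*$ to the sets $\cC_\pm$.

\begin{lemm}\label{l:bundles}
For $x\in\Gamma_\pm$ and $\xi\in\cE_0(x)\setminus0$, the following are equivalent:
{\rm(a)}~$\xi\in E_\pm^*$;
{\rm(b)}~$\Phi^{\mp t}\xi\in\cC_\pm$ for all $t\geq0$;
{\rm(c)}~$\Phi^{\mp t}\xi\notin\cC_\mp$ for all $t\geq0$.
In particular, $E_\pm^*$ is closed and $E_\pm^*\setminus0\subset\cC_\pm$.
\end{lemm}

\begin{proof}
Put $r_j=|\Phi^{\mp jT}\xi|$. If $\xi\notin\cC_\pm$, then $r_1>8r_0$. Lemma~\ref{l:growth} and induction give
$r_{j+1}>8r_j$ for all $j\geq0$, so $\xi\notin E_\pm^*$. Since $\Phi^{\mp t}$ maps $E_\pm^*$ into itself for
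$t\geq0$, (a) implies~(b). By~\eqref{e:disjoint}, (b) implies~(c). Finally, (c) gives $r_{j-1}>8r_j$ for all
$j\geq1$, which implies~(a).
\end{proof}

We use two standard facts from~\cite[\S8.2]{Ho}, in which $\mathcal D'_E$ denotes the distributions with
wavefront set in a closed cone $E$, with H\"ormander's notion of convergence.
First, a compactly supported $w\in\mathcal D'_E$ is the limit in $\mathcal D'_E$ of smooth sections supported in any
given neighborhood of $\supp w$. Second, the product of $u\in\mathcal D'_E$ and $v\in\mathcal D'_{E'}$ is defined
and sequentially continuous if $E\cap(-E')$ contains no nonzero covector.
As $E_\pm^*=-E_\pm^*$, Lemma~\ref{l:bundles} and~\eqref{e:disjoint} show that this applies to $E=E_+^*$, $E'=E_-^*$.
So the bilinear pairing $\langle u,v\rangle$ is defined for such $u,v$ when $\supp u\cap\supp v$ is compact.

Note also that for $x\in\Gamma_+$ all limit points of $\varphi^{-t}(x)$, $t\to+\infty$, lie in $K$.
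If $x\in\Gamma_+\cap\cU$, convexity then keeps this backward trajectory in $\cU$.

\smallsection{The expansion and the supports}
This step and the last one follow~\cite[\S4.2]{DG}. The identities
$(\bX+\lambda)\bR(\lambda)=\bR(\lambda)(\bX+\lambda)=1$ on $C_0^\infty(\cU;\cE)$ persist under continuation.
Comparing Laurent coefficients gives~\eqref{e:laurent}, $\bX\Pi=\Pi\bX$, and $(\bX+\lambda_0)^J\Pi=0$. Write
\[
\Pi f=\sum_{i=1}^r\langle f,v_i\rangle u_i,\qquad r=\rank\Pi,
\]
so that the $u_i$ form a basis of $\Ran\Pi$ and the $v_i$ a basis of the range of the transpose.
Near a point of $\cU\setminus\Gamma_+$, backward trajectories leave $\cU$ for good within a fixed time.
There~\eqref{e:res} is an integral over a bounded interval, hence entire. So $\supp u_i\subset\Gamma_+$.

\smallsection{The wavefront sets}
By~\eqref{e:formula}, for every large $s$ we can write $u_i=\cG c|_\cU$ with $c\in\cH^s$. The terms of level
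$\leq0$ sum to an element of $H^s$. The terms of positive level have polynomially bounded coefficients and
frequencies in the cones $D_+^\nu$. Their sum therefore has wavefront set in the closed conic set
\[
\bigcup_\nu\{k\cdot dy_\nu(x)\mid x\in\supp\chi_\nu,\ k\in D_+^\nu\},
\]
which is independent of $s$ and misses $\cC_-$. Since $s$ is arbitrary, $\Sigma:=\bigcup_i\WF(u_i)$ misses~$\cC_-$.

The vector $\vec u=(u_1,\dots,u_r)$ satisfies $\bX\vec u=\Lambda\vec u$ for a constant matrix $\Lambda$.
In a flow box, with a frame annihilated by $\bX$, we have $\bX=\partial_{y_1}$, so $e^{-y_1\Lambda}\vec u$
does not depend on $y_1$. Hence $\Sigma\subset\cE_0$, and $\Sigma$ is invariant under the lifted flow
while the base point stays in $\cU$. In particular $\Phi^{-t}\Sigma\subset\Sigma$ for $t\geq0$, and
Lemma~\ref{l:bundles}(c) gives $\Sigma\subset E_+^*$. Thus $\Ran\Pi\subset\Res^{(J)}(\lambda_0)$.

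The transpose of $\bR(\lambda)$ is the restricted resolvent of the transpose of $\bX$, which satisfies
(A1)--(A5) with $-X$ in place of $X$. So $\supp v_i\subset\Gamma_-$ and $\WF(v_i)\subset E_-^*$. This proves the
claims about the kernel of $\Pi$. Since $\Gamma_+\cap\Gamma_-=K$ is a compact subset of $\cU$, it also defines
$\Pi u=\sum_i\langle u,v_i\rangle u_i$ for $u\in\Res^{(j)}(\lambda_0)$, and hence $\Pi^2$.

\smallsection{The range}
It remains to show that $\Pi u=u$ for all $j$ and $u\in\Res^{(j)}(\lambda_0)$.

Let $w\in\mathcal D'_{E_+^*}$ have compact support in $\cU$, and take smooth $w_p\to w$ as above. Then
\begin{equation}\label{e:approx}
\cF w_p\to\cF w\quad\text{in }\cH^s\quad\text{for all large }s.
\end{equation}
Indeed, $w_p\to w$ in $H^{-s}$ for large $s$, which controls the levels $\geq0$. The negative levels have
$k\in D_-^\nu$, and these directions avoid $E_+^*\setminus0\subset\cC_+$. On them $|k|^m|\cF(w_p-w)|\to0$ uniformly
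for each $m$, by the definition of convergence in $\mathcal D'_{E_+^*}$.

Since $Q$ commutes with $A$, the proof of~\eqref{e:formula} also gives
$\bR(\lambda)f=Q\cG(1-M)^{-1}\cF f|_\cU$. By~\eqref{e:approx}, $\bR(\lambda)w_p$ therefore converges near $\lambda_0$ to a
meromorphic family $\bR(\lambda)w$, and so do the Laurent coefficients. Passing to the limit, we see that its
residue is $\Pi w$ and that $\bR(\lambda)(\bX+\lambda)w=w$.

Now put $w_\lambda=\sum_{i=0}^{j-1}(-1)^i(\lambda-\lambda_0)^{-i-1}(\bX+\lambda_0)^iu$, so that
$(\bX+\lambda)w_\lambda=u$. Take $\delta\in(0,\varepsilon]$ and $\theta\in C_0^\infty(\cU)$ equal to $1$ near
$\{\rho\geq\delta\}$. Then
\[
\theta w_\lambda=\bR(\lambda)(\theta u)+\bR(\lambda)\big((X\theta)w_\lambda\big).
\]
The support of $(X\theta)w_\lambda$ lies in $\Gamma_+\cap\{0<\rho<\delta\}$. It is thus contained in the open set of
points of $\{0<\rho<\delta\}$ whose backward trajectory meets $\{\rho>\delta\}$. By convexity, their forward
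trajectories never meet $\{\rho>\delta\}$. So the last term vanishes on $\{\rho>\delta\}$, by~\eqref{e:res},
continuation, and approximation. Taking residues gives $u=\Pi(\theta u)=\Pi u$ on $\{\rho>\delta\}$.
Letting $\delta\to0$ finishes the proof.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Traces and zeta functions}\label{s:zeta}

\subsection{Continuation of traces}
Let $\gamma$ range over the closed trajectories in $K$, including iterates, and let $T_\gamma^\sharp$ be the
primitive period. For a point $x$ of $\gamma$, put $\alpha_\gamma=\alpha_{x,T_\gamma}$ and
$\cP_\gamma=\Phi^{T_\gamma}|_{\cE_0(x)}$. By (A4), $\det(I-\cP_\gamma)\neq0$. Since $K$ is compact and $X\neq0$ on $K$,
only finitely many $\gamma$ have period below a given bound. For $g$ of bounded support, put
\[
\mu(g)=\sum_\gamma\frac{T_\gamma^\sharp\,g(T_\gamma)\tr\alpha_\gamma}{|\det(I-\cP_\gamma)|}.
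\]
Let $F_{\bX}(\lambda)$ be the same series with $g(t)=e^{-\lambda t}$.

\begin{theo}[{\cite[Theorem~4]{DG}}]\label{t:trace}
The series $F_{\bX}(\lambda)$ converges absolutely for $\Re\lambda\gg1$ and extends meromorphically
to $\mathbb C$. Its principal part at $\lambda_0$ is $\rank\Pi/(\lambda-\lambda_0)$.
\end{theo}

The link with our matrices is the following form of Guillemin's trace formula~\cite{Gu};
compare~\cite[Appendix~B]{DZ}.

\begin{lemm}\label{l:trace}
For $s>0$ and $g_1,\dots,g_m\in C_0^\infty((T,4T))$, we have on $\cH^s$
\[
\tr\big(M_{g_1}\cdots M_{g_m}-N_{g_1}\cdots N_{g_m}\big)=\mu(g_1*\dots*g_m).
\]
\end{lemm}

\begin{proof}
The operator is of trace class by Lemma~\ref{l:bounds}, and the second product has zero diagonal. So the trace is
the absolutely convergent sum of the diagonal entries of
\[
M_{g_1}\cdots M_{g_m}=\cF\Big(\int e^{-t\bX}h(t,\cdot)\,dt\Big)\cG .
\]
Here $h\in C_0^\infty((0,\infty)\times\cM)$ is obtained by moving the factors $\cG\cF=\chi$ to the right.
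For $x\in K$ we have $h(t,x)=(g_1*\dots*g_m)(t)$.

Fix $\nu$ and write $y=y_\nu$. Let $\sigma$ be the pushforward of the measure $h\tr B_{\nu\nu}\,dy\,dt$ under
\[
z(t,x)=y(x)-y(\varphi^t(x))\in(-2,2)^n .
\]
As in~\eqref{e:entry}, the diagonal entry at $(\nu,k)$ has trace $(2\pi)^{-n}\int e^{ik\cdot z}\,d\sigma(z)$.
These Fourier coefficients are absolutely summable. So $\sigma$ has a continuous density, and their sum is its value at $0$.

If $z(t,x)=0$, then by convexity and~\eqref{e:maximal}, $x$ lies on some $\gamma$ with $T_\gamma=t$.
At such a point $z$ is a submersion, by (A4). The density of $\sigma$ at $0$ is therefore the integral of $h\tr B_{\nu\nu}$
against $\delta(z)\,dy\,dt$, a measure on $\{z=0\}$ that does not depend on the coordinates $y$. In flow box coordinates
$(y_1,y')$ we have $z=(\tau(y')-t,\ y'-P(y'))$, where $\tau$ and $P$ are the return time and the return map along $\gamma$.
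So this measure is $|\det(I-dP)|^{-1}dy_1$ on $\gamma$. There we also have
$\tr B_{\nu\nu}=\chi_\nu^2|\det dP|\tr\alpha_\gamma$. Since $\cP_\gamma$ is the inverse transpose of $dP$,
\[
|\det dP|\,|\det(I-dP)|^{-1}=|\det(I-\cP_\gamma)|^{-1}.
\]
Finally, $\sum_\nu\chi_\nu^2=1$ on $K$, and the integral of $dy_1$ over the orbit is $T_\gamma^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trace}]
We keep the notation of~\S\ref{s:proof1}. Since $q*\psi\in C_0^\infty((T,4T))$, we can let
$\widetilde M,\widetilde N,\widetilde S$ be $M_g,N_g,S_g$ for $g=e^{-\lambda t}(q*\psi)$. By Lemma~\ref{l:trace},
\[
\mu\big(e^{-\lambda t}(q*\psi^{*(m+1)})\big)=\tr(\widetilde MM^m-\widetilde NN^m),\qquad m\geq0 .
\]
For $\lambda\in\Omega$, the operator on the right has trace norm $O((m+1)2^{-m})$.

In the scalar case $\bX=X$ with $\lambda$ real, all terms on the left are nonnegative.
So~\eqref{e:renewal} shows that $F_X(\lambda)$ converges for large real $\lambda$. As $|\det(I-\cP_\gamma)|^{\pm1}$ and
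$|\tr\alpha_\gamma|$ are $O(e^{CT_\gamma})$, both $\sum_\gamma T_\gamma^\sharp e^{-\lambda T_\gamma}$ and $F_{\bX}(\lambda)$
converge absolutely for $\Re\lambda\gg1$.

For general $\bX$ and $\lambda\in\Omega$ with large real part, summing over $m$ now gives
\begin{align*}
F_{\bX}(\lambda)-\mu(e^{-\lambda t}q)
&=\tr\big(\widetilde M(1-M)^{-1}-\widetilde N(1-N)^{-1}\big)\\
&=\tr\big((\widetilde S+\widetilde N(1-N)^{-1}S)(1-M)^{-1}\big).
\end{align*}
The term $\mu(e^{-\lambda t}q)$ is entire, and the last operator is meromorphic in trace norm for $\Re\lambda>-L$.
This continues $F_{\bX}$ to $\mathbb C$.

Since $\widetilde N(1-N)^{-1}$ is holomorphic, the principal part of $F_{\bX}$ at $\lambda_0$ is the trace of the
principal part of $\widetilde M(1-M)^{-1}$. We compute it from the diagonal entries. By~\eqref{e:maximal}, the charts
of~\S\ref{s:charts} can be taken so small that each is of one of two kinds:
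\begin{enumerate}
\item $\varphi^t(O_\nu)\cap\cV=\emptyset$ for some $t\in\mathbb R$. By convexity, no trajectory returns to $O_\nu$ after
time $|t|$. So the diagonal entries of $\widetilde MM^m$ at $(\nu,k)$ vanish for large $m$, and those of
$\widetilde M(1-M)^{-1}$ are entire.
\item $O_\nu\subset\cU$. As in~\eqref{e:series}, the diagonal entries of $\widetilde M(1-M)^{-1}$ at $(\nu,k)$ are
those of $\cF(\bR(\lambda)-Q)\cG$.
\end{enumerate}
By~\eqref{e:laurent}, the coefficients of the principal part of $\bR(\lambda)$ are sums of operators
$\langle\,\cdot\,,v_i\rangle u$ with $u\in\Ran\Pi$. For such an operator, a chart of the second kind contributes
\[
\sum_k\big\langle\chi_\nu e^{ik\cdot y_\nu}\cF u(\nu,k),v_i\big\rangle=\langle\chi_\nu^2u,v_i\rangle .
\]
For smooth $u$ this equality is Fourier inversion. It extends to our $u$, cut off away from $\supp\chi_\nu$,
by~\eqref{e:approx}. Indeed, $\langle\chi_\nu e^{ik\cdot y_\nu},v_i\rangle$ is polynomially bounded, and it decreases rapidly
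for $k\in D_+^\nu$ since $\WF(v_i)\subset\cC_-=-\cC_-$. So the left side is a continuous function of $\cF u\in\cH^s$ for large $s$.

Charts of the first kind miss $K$, and the product $u\cdot v_i$ is supported in $K$. So the contributions add up to
$\langle u,v_i\rangle$. The coefficient of $(\lambda-\lambda_0)^{-j}$ in $F_{\bX}$ is therefore
\[
(-1)^{j-1}\sum_i\langle(\bX+\lambda_0)^{j-1}u_i,v_i\rangle .
\]
Since $\Pi^2=\Pi$, we have $\langle u_i,v_{i'}\rangle=\delta_{ii'}$, and the sum is the trace of $(\bX+\lambda_0)^{j-1}$
on $\Ran\Pi$. It equals $\rank\Pi$ for $j=1$, and vanishes for $j>1$ by nilpotency.
\end{proof}

\subsection{Continuation of zeta functions}
Theorem~\ref{t:zeta} follows by the usual reduction to differential forms, as in~\cite[\S5.2]{DG}.
Only $V|_K$ matters, so we may assume $V\in C_0^\infty(\cU)$. We saw above that
$\sum_\gamma T_\gamma^\sharp e^{-\lambda T_\gamma}$ converges for large $\lambda$. So for $\Re\lambda\gg1$ the product
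$\zeta_V$ converges, and
\[
\zeta_V'(\lambda)/\zeta_V(\lambda)=\sum_\gamma T_\gamma^\sharp e^{-T_\gamma(\lambda+V_\gamma)}.
\]
The eigenvalues of $\cP_\gamma$ outside the unit circle are the inverses of those of $d\varphi^{T_\gamma}|_{E_s}$, and their
product is positive by orientability. Hence
\[
|\det(I-\cP_\gamma)|=(-1)^{\dim E_s}\det(I-\cP_\gamma)=\sum_{l=0}^{n-1}(-1)^{l+\dim E_s}\tr\wedge^l\cP_\gamma .
\]
The operator $\bX_l=\mathcal L_X+V$ on the complexification of $\wedge^l\cE_0|_{\overline\cU}$ satisfies (A5), with
$\alpha_\gamma=e^{-T_\gamma V_\gamma}\wedge^l\cP_\gamma$. Therefore
\[
\zeta_V'/\zeta_V=\sum_{l=0}^{n-1}(-1)^{l+\dim E_s}F_{\bX_l}.
\]
By Theorem~\ref{t:trace}, the right-hand side is meromorphic on $\mathbb C$ with simple poles and integer residues.
So $\zeta_V$ extends meromorphically to $\mathbb C$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
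\end{document}
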